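\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Del}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\K}[1]{\mathcal{K}_{[#1]}^{r}}
\newcommand{\Fq}{\mathbb{F}_q}

\begin{document}

\title{Relative Tur\'an Numbers for Hypergraph Cores and Four-Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\ex(H,\mathcal F)$ for the largest size of an $\mathcal F$-free subgraph of a hypergraph $H$, and call a hypergraph a core if its minimum degree is at least two. We show, for all $r\ge2$ and $\ell\ge4$, that among $r$-uniform hypergraphs of maximum degree $\Del$, the proportion of edges that can be kept while avoiding all cores with at most $\ell$ edges is minimized, up to a constant factor, by a blow-up of the graph $K_{\Del,\Del}$. In particular, the generalized 4-cycles $\mathcal G^r$ satisfy
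\[\ex(H,\mathcal G^r)=\Omega(\Del^{-1/2})\,e(H)\]
in every uniformity, which is best possible. For the 3-uniform loose 4-cycle we prove
\[\ex(H,C_4^3)=\Omega(\Del^{-8/11})\,e(H),\]
which is best possible up to a polylogarithmic factor. These results settle both problems posed by Spiro and Verstra\"ete in their work on relative Tur\'an numbers of hypergraph cycles.
\end{abstract}

\section{Introduction}

Given an $r$-uniform hypergraph (or \emph{$r$-graph}) $H$ and a family $\mathcal F$ of $r$-graphs, the \emph{relative Tur\'an number} $\ex(H,\mathcal F)$ is the greatest number of edges of $H$ that can be kept without keeping a copy of a member of $\mathcal F$. The basic question is how small the ratio $\ex(H,\mathcal F)/e(H)$ can be when the \emph{host} $H$ has maximum degree at most $\Del$.

For graphs and short cycles the answer is known. Put
\[z_\ell(\Del)=\ex(K_{\Del,\Del},\{C_3,C_4,\dots,C_\ell\}).\]
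The worst ratio has order $z_\ell(\Del)/\Del^2$. This goes back to Foucaud, Krivelevich and Perarnau~\cite{FKP}, who lost a logarithm, and to Perarnau and Reed~\cite{PR}. The Moore bound gives $z_\ell(\Del)=O(\Del^{1+1/\lfloor \ell/2\rfloor})$, and generalized polygons attain this order for $\ell\in\{4,5,6,7,10,11\}$; see~\cite{FS}.

Spiro and Verstra\"ete~\cite{SV,SV2} took up the question for hypergraphs. For the Berge cycles of length at most $\ell$ other than sunflowers, they obtained the ratio $\Del^{-1+1/((r-1)\lfloor\ell/2\rfloor)-o(1)}$, assuming a conjecture on hypergraphs of large girth. They singled out two 3-uniform cycles of length four for which their bounds were far apart.

We begin with another extension of girth to hypergraphs. A \emph{core} is a nonempty $r$-graph in which every vertex lies in at least two edges, and $\K{\ell}$ denotes the family of $r$-uniform cores with at most $\ell$ edges. A graph is $\mathcal K^2_{[\ell]}$-free exactly when its girth exceeds $\ell$. For larger $r$ the cores include tight cycles, the Pasch configuration, and all \emph{even covers}, the hypergraphs with all degrees even that govern the minimum distance of sparse binary codes~\cite{HKMMS,NV}. Our main theorem says that avoiding all small cores, in any uniformity, costs no more than avoiding short cycles in a graph.

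\begin{thm}\label{thm:core}
Let $r\ge2$ and $\ell\ge4$. Every $r$-graph $H$ of maximum degree at most $\Del$ satisfies
\[\ex(H,\K{\ell})=\Omega\left(\frac{z_\ell(\Del)}{\Del^2}\right)e(H).\]
Moreover, some $\Del$-regular $r$-graph $H$ has $\ex(H,\K{\ell})=z_\ell(\Del)\Del^{-2}e(H)$.
\end{thm}

Theorem~\ref{thm:core} is unconditional and is tight up to a constant factor for every $r$ and $\ell$.

A \emph{generalized 4-cycle} consists of distinct edges $A,B,A',B'$ with $A\cup B=A'\cup B'$ and $A\cap B=A'\cap B'=\emptyset$. Let $\mathcal G^r$ be the family of $r$-uniform generalized 4-cycles. Answering a question of Erd\H{o}s, F\"uredi~\cite{Fur} proved that its classical Tur\'an number has order $n^{r-1}$ for $r\ge3$. The family $\mathcal G^3$ has one member, called $\mathbf F$ in~\cite{SV}. There the ratio $\Del^{-3/5-o(1)}$ is proved for $\mathbf F$, and Problem~7.1 asks for $\Del^{-1/2-o(1)}$. We obtain this in all uniformities and with no error term.

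\begin{cor}\label{cor:gen}
Let $r\ge2$. Every $r$-graph $H$ of maximum degree at most $\Del$ satisfies
\begin{align*}
\ex(H,\mathcal G^r)\ge\ex(H,\K5)&=\Omega(\Del^{-1/2})\,e(H),\\
\ex(H,\K7)&=\Omega(\Del^{-2/3})\,e(H),\\
\ex(H,\K{11})&=\Omega(\Del^{-4/5})\,e(H).
\end{align*}
Each bound, including the one for $\mathcal G^r$, is tight up to a constant factor.
\end{cor}

For a connected graph $F$, random deletion gives the ratio $\Omega(\Del^{-(v(F)-2)/(e(F)-1)})$. Our method extends this to all connected $r$-graphs, and only the two largest parts of $F$ contribute.

\begin{thm}\label{thm:general}
Let $\gamma\ge0$, and let $\mathcal F$ be a finite family of connected $r$-graphs with at least two edges each. Suppose that
\[|U|+|U'|-2\le\gamma\,(e(F)-1)\]
whenever $U,U'$ are two different parts in an $r$-partition of some $F\in\mathcal F$. Then every $r$-graph $H$ of maximum degree at most $\Del$ satisfies $\ex(H,\mathcal F)\ge\Del^{-\gamma-o(1)}e(H)$.
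\end{thm}

Combined with results of Janzer~\cite{J1,J2}, this shows that graphs remain essentially the worst hosts when minimum degree two is replaced by minimum degree three or by any larger even number.

\begin{cor}\label{cor:delta}
Let $\delta\ge3$, and let $\mathcal F$ consist of the $r$-graphs with minimum degree at least $\delta$ and at most $\ell$ edges. Every $r$-graph $H$ of maximum degree at most $\Del$ satisfies $\ex(H,\mathcal F)=\Omega(\Del^{-2/\delta})e(H)$. If $\delta=3$ or $\delta$ is even, then no constant smaller than $2/\delta$ has this property for all $\ell$.
\end{cor}

The second cycle left open in~\cite{SV} is the \emph{loose 4-cycle} $C_4^3$, obtained from $C_4$ by adding a different new vertex to each edge. Spiro and Verstra\"ete placed its worst ratio between $\Del^{-3/4-o(1)}$ and $\Del^{-2/3+o(1)}$, and their Problem~7.2 asks whether the first value is attained. A theorem of Nie~\cite{Nie} on random hosts lowers the second value to $\Del^{-8/11+o(1)}$. We prove that no host is substantially worse than this, so Problem~7.2 has a negative answer.

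\begin{thm}\label{thm:loose}
Every 3-graph $H$ of maximum degree at most $\Del$ satisfies
\[\ex(H,C_4^3)=\Omega(\Del^{-8/11})\,e(H).\]
Moreover, some such $H$ has $\ex(H,C_4^3)=O(\Del^{-8/11}(\log\Del)^3)\,e(H)$.
\end{thm}

\subsection{Organization and Notation}

An edge of an $r$-partite host can be split into two tuples in many ways, and each split turns the host into a bipartite graph. Making all of these graphs free of short cycles one after another would be far too expensive. In Section~\ref{sec:codeg} we show that the codegrees of a typical edge obey a submodular inequality, and that consequently at most one split is ``heavy''. In Section~\ref{sec:heavy} we treat that split by the random homomorphism method of~\cite{FKP,PR}. In Section~\ref{sec:core} we show that all remaining cores are rare enough to be deleted, which proves Theorem~\ref{thm:core}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general} and Theorem~\ref{thm:loose} in Section~\ref{sec:loose}. Section~\ref{sec:conc} contains remarks and open problems.

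Asymptotic notation refers to $\Del\to\infty$, and implied constants may depend on $r$, $\ell$ and $\mathcal F$. Every $r$-graph contains an $r$-partite subgraph with at least an $r^{-r}$ proportion of its edges, as a random partition shows. In all lower bounds we therefore assume that $H$ is $r$-partite, with parts $V_1,\dots,V_r$.

The number of edges of $H$ containing a vertex set $x$ is denoted by $d(x)$. For $\emptyset\ne T\subseteq[r]$ we put $x_T=x\cap\bigcup_{i\in T}V_i$, and for an edge $e$ we put $d_T(e)=d(e_T)$. Thus $1\le d_T(e)\le\Del$ and $d_{[r]}(e)=1$. These degrees are always computed in $H$, even after we pass to a subgraph. A \emph{split} is a partition $\{S,S^c\}$ of $[r]$ into two nonempty sets, and we refer to it by either of its sides.

\section{Codegrees of Typical Edges}\label{sec:codeg}

Fix $C=2\cdot4^r$. Call an edge $e$ \emph{balanced} if
\begin{equation}\label{eq:sub}
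d_A(e)\,d_B(e)\le C\,d_{A\cap B}(e)\,d_{A\cup B}(e)\qquad\text{for all }A,B\subseteq[r]\text{ with }A\cap B\neq\emptyset.
\end{equation}
In particular, a balanced edge satisfies
\begin{equation}\label{eq:cover}
d_A(e)\,d_B(e)\le C\Del\qquad\text{whenever }A\cap B\ne\emptyset\text{ and }A\cup B=[r].
\end{equation}
The first lemma is a counting form of the submodularity of entropy.

\begin{lem}\label{lem:bal}
At least half of the edges of $H$ are balanced.
\end{lem}
\begin{proof}
Fix intersecting sets $A,B$. Group the edges first by $x=e_{A\cup B}$ and then by $y=e_{A\cap B}$. Since $x$ is determined by the pair $(x_A,x_B)$,
\[\sum_e\frac{d_A(e)d_B(e)}{d_{A\cap B}(e)d_{A\cup B}(e)}=\sum_y\sum_{x\supseteq y}\frac{d(x_A)d(x_B)}{d(y)}\le\sum_y\frac{d(y)^2}{d(y)}=e(H).\]
So at most $e(H)/C$ edges violate \eqref{eq:sub} for this pair, and there are at most $4^r$ pairs.
\end{proof}

The \emph{weight} of a split $S$ at an edge $e$ is $w_S(e)=d_S(e)d_{S^c}(e)$. We call $S$ \emph{heavy} at $e$ if $w_S(e)>C\Del^{3/2}$.

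\begin{lem}\label{lem:split}
There are a split $S$ and a subgraph $H'\subseteq H$ with $e(H')\ge2^{-r}e(H)$ such that every edge of $H'$ is balanced and has no heavy split other than $S$.
\end{lem}
\begin{proof}
Let $e$ be balanced, and let $R$ and $S$ be different splits. One of $R,R^c$ meets both $S$ and $S^c$; say $R$ does. By \eqref{eq:sub} and \eqref{eq:cover},
\[d_R(e)d_S(e)\le C\Del\,d_{R\cup S}(e),\qquad d_{R\cup S}(e)d_{S^c}(e)\le C\Del.\]
Together with $d_{R^c}(e)\le\Del$, these give $w_R(e)w_S(e)\le C^2\Del^3$. Hence at most one split is heavy at $e$. There are fewer than $2^{r-1}$ splits, so the result follows from Lemma~\ref{lem:bal} and the pigeonhole principle.
\end{proof}

An ordering $e_1,\dots,e_m$ of the edges of $F\subseteq H$ is \emph{connected} if each $e_j$ with $j\ge2$ meets an earlier edge. For $j\ge2$, let $T_j$ be the set of indices $i$ such that the vertex of $e_j$ in $V_i$ lies in an earlier edge. The \emph{cost} of the ordering is $\prod_{j=2}^m d_{T_j}(e_j)$.

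\begin{lem}\label{lem:cost}
Let $H'\subseteq H$ and fix $m$. The number of $m$-edge subgraphs of $H'$ that have a connected ordering of cost at most $W$ is $O(W)e(H')$.
\end{lem}
\begin{proof}
The \emph{pattern} of a list $e_1,\dots,e_m$ records which pairs of its edges agree in which parts. There are $O(1)$ patterns. Once the pattern and $e_1,\dots,e_{j-1}$ are fixed, so is the tuple $x=(e_j)_{T_j}$. There are then at most $d(x)$ choices for $e_j$, and each has $d_{T_j}(e_j)=d(x)$. Summing over $e_m,e_{m-1},\dots,e_2$ in turn, we find that the reciprocals of the costs of the connected lists in $H'$ with a given pattern add up to at most $e(H')$. The lemma follows.
\end{proof}

\section{Hosts with One Heavy Split}\label{sec:heavy}

For $F\subseteq H$ and a split $S$, let $G_S(F)$ be the bipartite graph that has an edge joining the tuples $e_S$ and $e_{S^c}$ for each $e\in E(F)$. We identify the edges of $G_S(F)$ with those of $F$. The next result allows us to ignore every core $F$ for which $G_S(F)$ contains a cycle.

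\begin{prop}\label{prop:hom}
Let $\ell\ge4$ and $k=\lfloor\ell/2\rfloor$. Let $H'\subseteq H$ and let $S$ be a split. Suppose that for each $m\le\ell$, the number of connected cores $F\subseteq H'$ with $m$ edges such that $G_S(F)$ is a forest is $O(\Del^{(m-1)(1-1/k)})e(H')$. Then
\[\ex(H',\K\ell)=\Omega(z_\ell(\Del)/\Del^2)\,e(H').\]
\end{prop}
\begin{proof}
Put $z=z_\ell(\Del)\ge\Del$ and $\rho=z/\Del^2$, so that $\rho=O(\Del^{-1+1/k})$. Take a subgraph of $K_{\Del,\Del}$ with $z$ edges and girth greater than $\ell$. Divide each vertex into as few vertices of degree at most $\lceil z/\Del\rceil$ as possible. This creates no cycle of length at most $\ell$ and leaves at most $2\Del$ vertices on each side. After adding isolated vertices we have a bipartite graph $J$ with $2\Del$ vertices on each side, $z$ edges, girth greater than $\ell$, and maximum degree at most $2\Del\rho$.

The graph $G=G_S(H')$ has maximum degree at most $\Del$. Let $\chi$ send the vertices on each side of $G$ independently and uniformly to the corresponding side of $J$. Independently, mark each edge of $G$ with probability $\ep$, where $\ep>0$ is a small constant. \emph{Select} an edge if it is marked and its image is an edge of $J$. The expected number of selected edges is $\ep\rho\,e(H')/4$.

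A \emph{collision} is a pair of selected edges $xy,xy'$ with $y\ne y'$ and $\chi(y)=\chi(y')$. There are at most $\Del e(H')$ pairs of adjacent edges, and each is a collision with probability $\ep^2\rho/(8\Del)$. So the expected number of collisions is at most $\ep^2\rho\,e(H')/8$.

A given forest with $m$ edges is entirely selected with probability at most $(\ep\rho)^m$. Indeed, if we reveal $\chi$ on each tree starting from a root, then each further vertex lands on a neighbor of the image of its parent with probability at most $\rho$. Cores have at least three edges. Hence the expected number of entirely selected connected cores $F$ with at most $\ell$ edges and with $G_S(F)$ a forest is
\[\sum_{m=3}^{\ell}O\left((\ep\rho)^m\Del^{(m-1)(1-1/k)}\right)e(H')=O(\ep^3\rho)\,e(H').\]

Delete one edge from each collision and from each of these cores. For small enough $\ep$, the expected number of remaining selected edges is $\Omega(\rho)e(H')$. They form no cycle of length at most $\ell$ in $G$, because in the absence of collisions such a cycle would map to a closed non-backtracking walk in $J$. So any remaining connected core $F$ with at most $\ell$ edges would have $G_S(F)$ a forest, and we have destroyed all of those. Finally, every component of a core is a core.
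\end{proof}

\section{Proofs of Theorem~\ref{thm:core} and Corollary~\ref{cor:gen}}\label{sec:core}

To verify the hypothesis of Proposition~\ref{prop:hom}, we use a variant of the key step in Lov\'asz's proof of Brooks' theorem~\cite{Lov}.

\begin{lem}\label{lem:brooks}
A connected graph $I$ that is neither complete nor a cycle has two nonadjacent vertices whose deletion leaves a connected graph.
\end{lem}
\begin{proof}
If $I$ has a cut vertex $v$, then any spanning tree has a leaf in each component of $I-v$, and two leaves from different components will do. So suppose that $I$ is 2-connected and that every nonadjacent pair disconnects it.

Fix nonadjacent vertices $x,y$. Each component of $I-x-y$ contains a neighbor of $x$ and a neighbor of $y$. Let $A,B$ be two of these components, and let $a\in A$ and $b\in B$. By 2-connectivity, every vertex of $I-a-b$ is joined within that graph to $x$ or $y$. Since $I-a-b$ is disconnected, it contains no path from $x$ to $y$. So there is no third component, and every path from $x$ to $y$ through $A$ contains $a$. As $a$ was arbitrary, a shortest such path covers $A$, which means that $A\cup\{x,y\}$ induces a path. The same holds for $B$, so $I$ is a cycle, a contradiction.
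\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Let $k=\lfloor\ell/2\rfloor\ge2$, and take $H'$ and $S$ from Lemma~\ref{lem:split}. Let $F\subseteq H'$ be a connected core with $m\le2k+1$ edges such that $G_S(F)$ is a forest. By Lemma~\ref{lem:cost} and Proposition~\ref{prop:hom}, the lower bound follows once we find a connected ordering of $F$ with cost $O(\Del^{(m-1)(1-1/k)})$. Let $I$ be the graph on $E(F)$ in which two edges are adjacent if they intersect.

\medskip
\noindent\emph{Case 1: $I$ is neither complete nor a cycle.} By Lemma~\ref{lem:brooks}, $F$ has disjoint edges $e,f$ such that the other edges form a connected hypergraph. List those other edges in a connected order and put $e,f$ last. Since $F$ is a core and $e\cap f=\emptyset$, every vertex of $e\cup f$ lies in one of the first $m-2$ edges. Thus $T_{m-1}=T_m=[r]$, and the cost is at most $\Del^{m-3}$. This suffices because $m-1\le2k$.

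\medskip
\noindent\emph{Case 2: $I$ is complete.} Here every ordering is connected. For $e\in E(F)$ and a nonempty set $B\subseteq E(F)\setminus\{e\}$, let $T(B)$ be the set of indices of the parts in which $e$ meets some edge of $B$. For $1\le s\le m-1$, let $g_e(s)$ be the average of $\log d_{T(B)}(e)$ over the sets $B$ of size $s$.

Choose a uniformly random pair $(B,B')$ with $|B|=s$, $|B'|=m-s$ and $B\cup B'=E(F)\setminus\{e\}$. The sets $B$ and $B'$ share an edge, which meets $e$, so $T(B)\cap T(B')\ne\emptyset$. Also $T(B)\cup T(B')=[r]$, since $F$ is a core. Taking expectations in \eqref{eq:cover} gives
\[g_e(s)+g_e(m-s)\le\log(C\Del).\]
In a uniformly random ordering, the expected logarithm of the cost is therefore
\[\sum_{e\in E(F)}\frac1m\sum_{s=1}^{m-1}g_e(s)\le\frac{m-1}2\log(C\Del).\]
So some ordering has cost at most $(C\Del)^{(m-1)/2}$. This suffices because $k\ge2$.

\medskip
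\noindent\emph{Case 3: $I$ is a cycle and $m\ge4$.} List the edges $e_1,\dots,e_m$ in cyclic order. Every vertex of $F$ lies in exactly two edges, and these are consecutive. Hence $e_j$ is the disjoint union of $e_{j-1}\cap e_j$ and $e_j\cap e_{j+1}$, with indices taken modulo $m$. It follows that consecutive edges alternately share their $R$-tuple and their $R^c$-tuple, for some split $R$. In particular $m=2t$ is even and $G_R(F)$ is a cycle, so $R$ is not the split $S$.

We have $T_m=[r]$. For even $j\le m-2$, the tuples $(e_j)_{T_j}$ and $(e_{j+1})_{T_{j+1}}$ are the two halves of $e_j$ under the split $R$. The cost is therefore
\[w_R(e_2)\,w_R(e_4)\cdots w_R(e_{m-2})\le(C\Del^{3/2})^{t-1}.\]
This suffices because $2\le t\le k$ implies $\frac32(t-1)\le(2t-1)(1-\frac1t)\le(m-1)(1-\frac1k)$.

\medskip
For the construction, let $B_\Del$ be the $r$-graph obtained from $K_{\Del,\Del}$ by replacing the vertices on one side by disjoint sets of size $r-1$. It is $\Del$-regular and has $\Del^2$ edges. A set of its edges forms a core exactly when the corresponding subgraph of $K_{\Del,\Del}$ has minimum degree at least two. Hence $\ex(B_\Del,\K\ell)=z_\ell(\Del)$.
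\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
Apply Theorem~\ref{thm:core} with the known orders of $z_5$, $z_7$ and $z_{11}$, and note that $\mathcal G^r\subseteq\K5$. Every 4-cycle of $K_{\Del,\Del}$ gives a generalized 4-cycle of $B_\Del$, so $\ex(B_\Del,\mathcal G^r)\le z_4(\Del)=O(\Del^{3/2})$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:delta}}\label{sec:general}

We combine \eqref{eq:sub} with the standard uncrossing technique for submodular functions.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Classify the balanced edges according to the values $\lfloor\log_2d_T(e)\rfloor$ for all nonempty $T\subseteq[r]$, and let $H'$ be a largest class. By Lemma~\ref{lem:bal}, $e(H')\ge\Del^{-o(1)}e(H)$. Fix $e^*\in E(H')$ and write $d_T=d_T(e^*)$. Then $d_T(e)\le2d_T$ for every $e\in E(H')$.

Let $F\subseteq H'$ be a copy of a member of $\mathcal F$, with $m$ edges and with $v_i$ vertices in $V_i$. Any connected ordering of $F$ has cost $O(\prod_{j=2}^m d_{T_j})$. Exactly $v_i-1$ edges after the first introduce a new vertex of $V_i$, so $i$ lies in exactly $m-v_i$ of the sets $T_2,\dots,T_m$.

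Whenever two sets $A,B$ in this list intersect and neither contains the other, replace them by $A\cap B$ and $A\cup B$. This preserves the number of sets containing each index and increases $\sum_j|T_j|^2$, so it stops after $O(1)$ steps. By \eqref{eq:sub}, the old product $\prod_jd_{T_j}$ is at most $C$ times the new one at each step. We end with $m-1$ nonempty sets, any two of which are nested or disjoint.

Let $n$ of the final sets be different from $[r]$. Then the cost of our ordering is $O(\Del^n)$. If $n>0$, choose a maximal set $A$ among these $n$ sets, and choose $i\in A$ and $i'\notin A$. None of the $n$ sets contains both $i$ and $i'$. Counting the occurrences of these two indices gives
\[(m-v_i)+(m-v_{i'})\le2(m-1-n)+n,\]
so that $n\le v_i+v_{i'}-2\le\gamma(m-1)$. The bound $n\le\gamma(m-1)$ also holds when $n=0$.

By Lemma~\ref{lem:cost}, $H'$ contains $O(\Del^{\gamma(m-1)})e(H')$ copies of $m$-edge members of $\mathcal F$. Keep each edge of $H'$ independently with probability $p=\ep\Del^{-\gamma}$, where $\ep>0$ is a small constant. The expected number of surviving copies is $O(\ep)p\,e(H')$. Deleting an edge from each of them leaves $\Omega(p)e(H')$ edges in expectation.
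\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
It is enough to avoid the connected members of $\mathcal F$. If such a member has $m\le\ell$ edges, then each part of any $r$-partition has at most $m/\delta$ vertices. Since $(2m/\delta-2)/(m-1)<2/\delta$, Theorem~\ref{thm:general} applies with some $\gamma<2/\delta$.

Janzer proved that for every $\eta>0$ there is a $\delta$-regular graph with Tur\'an number $O(n^{2-2/\delta+\eta})$, both for $\delta=3$~\cite{J1} and for even $\delta\ge4$~\cite{J2}. If $\ell$ is at least the number of edges of this graph, then $\ex(B_\Del,\mathcal F)=O(\Del^{-2/\delta+\eta})e(B_\Del)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:loose}}\label{sec:loose}

For hosts with large codegrees we use the matching idea of~\cite{SV}. For the other hosts we use a random homomorphism into an algebraic target. The target is not linear and contains many loose 4-cycles, but those that matter lie inside small blocks, and they can be removed by deletion.

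\subsection{The target}

We need about $q^2$ vectors in $\Fq^6$ of which any four are independent. Such sets are known in finite geometry as 4-general sets; see~\cite{Pav}. We use the rational points of a quintic del Pezzo surface. We claim no novelty for this example, but include a direct proof.

\begin{lem}\label{lem:general}
For every odd prime $q$ there are a 6-dimensional vector space $L$ over $\Fq$, a linear map $\mu:L\to\Fq$, and a set $\Sigma\subseteq\mu^{-1}(1)$ of $q^2+1$ vectors, any four of which are linearly independent.
\end{lem}
\begin{proof}
View $V=\mathbb F_{q^5}$ as a vector space over $\Fq$, and define a linear map $\mu:\Lambda^2V\to V$ by $\mu(x\wedge y)=xy^q-x^qy$. If $x\wedge y\ne0$, then $y/x\notin\Fq$, and so $\mu(x\wedge y)\ne0$.

We claim that $\mu(\Lambda^2U)=V$ for every 4-dimensional subspace $U\subseteq V$. Otherwise, for some $a\ne0$ the alternating form
\[\omega(x,y)=\Tr\big(a(xy^q-x^qy)\big)=\Tr\big((ax-a^qx^{q^2})y^q\big)\]
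vanishes on $U\times U$. As $U$ has codimension one in $V$, the radical of $\omega$ then has dimension at least three. But the radical consists of roots of $ax-a^qx^{q^2}$, so it has at most $q^2$ elements. This proves the claim. Consequently $L=\mu^{-1}(\Fq)$ has dimension six, and $L\cap\Lambda^2U$ has dimension two for every such $U$.

Let $\Sigma$ be the set of decomposable vectors $x\wedge y$ with $\mu(x\wedge y)=1$. With $y=tx$, this equation becomes $x^{q+1}(t^q-t)=1$. The map $t\mapsto t^q-t$ is $q$-to-one onto the elements of trace zero. Exactly half of the $q^4-1$ nonzero elements of trace zero are squares, because a nonsquare of $\Fq$ remains a nonsquare in $V$. Since $\gcd(q+1,q^5-1)=2$, the map $x\mapsto x^{q+1}$ is two-to-one from $V\setminus\{0\}$ onto the nonzero squares. So there are $q(q^4-1)$ solutions $(x,y)$. Each element of $\Sigma$ arises from $|\mathrm{SL}_2(\Fq)|=q(q^2-1)$ of them, so $|\Sigma|=q^2+1$.

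Let $\sigma_1,\sigma_2\in\Sigma$ be distinct. Their difference is a nonzero element of $\ker\mu$, so it is not decomposable. The two planes that they represent therefore span a 4-dimensional space $U$. If $a_1a_2\ne0$, then $a_1\sigma_1+a_2\sigma_2$ has rank four, and $U$ is the only 4-dimensional subspace whose exterior square contains it. In particular, any three elements of $\Sigma$ are independent. If four distinct elements satisfied $a_1\sigma_1+a_2\sigma_2=a_3\sigma_3+a_4\sigma_4$ with all $a_i\ne0$, then both pairs would determine the same $U$. The independent vectors $\sigma_1,\sigma_2,\sigma_3$ would then lie in the 2-dimensional space $L\cap\Lambda^2U$, which is impossible.
\end{proof}

Now let $q$ be a large prime, and put $h=\lfloor q/20\rfloor$ and $(c_1,c_2,c_3)=(0,1,3)$. Define
\[I_i=\{2c_ih+1,\dots,2c_ih+h\}\subseteq\Fq,\qquad W_i=\mu^{-1}(I_i)\subseteq L,\qquad N=|W_i|=hq^5.\]
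The sets $W_i$ are disjoint. The six sums $c_i+c_j$ with $i\le j$ are distinct and $14h<q$, so the six sumsets $I_i+I_j$ with $i\le j$ are also disjoint. By a \emph{line} we mean a set $x+\Fq\sigma$ with $x\in L$ and $\sigma\in\Sigma$. Every point lies on $q^2+1$ lines, two points lie on at most one line, and each line contains exactly $h$ points of each $W_i$.

\begin{lem}\label{lem:line}
Let $x_1,x_2,x_3,x_4$ be distinct points of $W_1\cup W_2\cup W_3$. Suppose that any two cyclically consecutive ones lie in different sets $W_i$ and on a common line. Then all four lie on one line.
\end{lem}
\begin{proof}
Write $x_{j+1}-x_j=a_j\sigma_j$ with $a_j\ne0$ and $\sigma_j\in\Sigma$, so that $\sum_ja_j\sigma_j=0$. Suppose that the $\sigma_j$ are not all equal. By Lemma~\ref{lem:general}, there are exactly two directions, each occurring twice with opposite coefficients. If $\sigma_j=\sigma_{j+1}$ for some $j$, then $x_j=x_{j+2}$, a contradiction. So $\sigma_1=\sigma_3$ and $a_1=-a_3$, which gives $x_1+x_3=x_2+x_4$. Applying $\mu$ and using the disjointness of the sumsets, we see that $x_1$ lies in the same set $W_i$ as $x_2$ or $x_4$. This contradicts the hypothesis.
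\end{proof}

\subsection{The two bounds}

The upper bound uses the following case of a theorem of Nie. Here $H^3_{n,p}$ is the binomial random 3-graph.

\begin{prop}[{\cite[Theorem~1.7]{Nie}}]\label{prop:nie}
If $p\ge n^{-5/8}(\log n)^{13/4}$, then $\ex(H^3_{n,p},C_4^3)=O(pn^2)$ with probability tending to one.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Let $M$ be a large constant, and choose a prime $q$ with $M\Del^{1/11}\le q\le2M\Del^{1/11}$. We find a $C_4^3$-free subgraph of the 3-partite host $H$ with $\Omega(q^{-8})e(H)$ edges.

Suppose first that at least half of the edges contain a pair $x$ with $d(x)>q^3$. After relabeling the parts, at least a sixth of the edges contain such a pair inside $V_1\cup V_2$. These pairs form a bipartite graph of maximum degree at most $\Del/q^3\le q^8$, which is a union of $q^8$ matchings. So for one of these matchings, at least $q^{-8}e(H)/6$ edges of $H$ contain one of its pairs. If two of these edges share exactly one vertex, that vertex lies in $V_3$. Each edge of a loose cycle has two different vertices shared in this way, so the subgraph is $C_4^3$-free.

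We may now pass to a subgraph $H'$ with $e(H')\ge e(H)/2$ in which every pair lies in at most $q^3$ edges. Choosing the edges of a cycle in order shows that $H'$ has at most $24\Del^2q^3e(H')$ loose 4-cycles. Let $\chi$ send the vertices of each $V_i$ independently and uniformly into $W_i$. \emph{Select} an edge if its image lies on a line. This happens with probability
\[\rho=\frac{(q^2+1)h^2}{N^2}\ge q^{-8}.\]

A \emph{collision} is a pair of selected edges $e,f$ with $|e\cap f|=1$ such that $\chi(u)=\chi(u')$ for some $u\in e\setminus f$ and $u'\in f\setminus e$. Fix $e,f$ with $|e\cap f|=1$, and condition on the image of a selected $e$. There are two choices for the part containing $u$ and $u'$. For each choice, $\chi(u')=\chi(u)$ has probability $1/N$, and the remaining vertex of $f$ lands on the line containing $\chi(e)$ with probability $h/N$. The expected number of collisions is thus at most
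\[3\Del e(H')\cdot\rho\cdot\frac{2h}{N^2}=\frac{6\Del}{hq^{10}}\,\rho\,e(H')=O(M^{-11})\,\rho\,e(H').\]

Call a loose 4-cycle \emph{flat} if all eight of its vertices are mapped into one line. Once its first edge is selected, this has probability $(h/N)^5=q^{-25}$. So the expected number of flat cycles is at most
\[24\Del^2q^{-22}\rho\,e(H')\le24M^{-22}\rho\,e(H').\]

Delete an edge from each collision and from each flat cycle. For large $M$, at least $\rho\,e(H')/2$ selected edges remain in expectation. Suppose that they contain a loose 4-cycle, and let $u_1,\dots,u_4$ be its vertices of degree two, in cyclic order. Consecutive vertices $u_j$ lie in different parts. Also $\chi(u_j)\ne\chi(u_{j+2})$, since otherwise the two edges through $u_{j+1}$ would form a collision. By Lemma~\ref{lem:line}, the four points $\chi(u_j)$ lie on one line. Two points lie on at most one line, so the images of the other four vertices lie on this line too. Thus the cycle is flat, a contradiction. This proves the lower bound.

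For the upper bound, put $p=n^{-5/8}(\log n)^4$ and take $n$ maximal subject to $pn^2\le\Del$. Then $n=\Theta(\Del^{8/11}(\log\Del)^{-32/11})$. By the Chernoff bound, with probability tending to one $H=H^3_{n,p}$ has $\Theta(pn^3)$ edges and maximum degree at most $pn^2$. Proposition~\ref{prop:nie} gives $\ex(H,C_4^3)=O(1/n)\,e(H)$, as required.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

$\bullet$ Consider vectors over any field whose supports are distinct $r$-sets, with each coordinate used at most $\Del$ times. The supports of the vectors involved in a nontrivial linear relation form a core. So Theorem~\ref{thm:core} lets us keep an $\Omega(z_\ell(\Del)/\Del^2)$ proportion of the vectors in such a way that any $\ell$ of them are independent. The incidence vectors of $B_\Del$ show that this is best possible.

\medskip
$\bullet$ Problem~7.2 of~\cite{SV} was motivated by the prediction of Mubayi and Yepremyan~\cite{MY} that $\ex(H^3_{n,p},C_4^3)=n^{4/3+o(1)}$ at $p=n^{-2/3}$. Applied to this host, Theorem~\ref{thm:loose} gives $\Omega(n^{15/11})$.

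\medskip
$\bullet$ For graphs, Perarnau and Reed~\cite{PR} control the minimum degree of the subgraph, whereas our arguments control only its size.

\begin{prob}
Does every $\Del$-regular $r$-graph have a spanning $\K\ell$-free subgraph of minimum degree $\Omega(z_\ell(\Del)/\Del)$?
\end{prob}

$\bullet$ Cycles with vertices of degree one lie outside the scope of Theorem~\ref{thm:core}, and we do not settle the conjecture on hypergraphs of large girth that is assumed in~\cite{SV}. The proof of Theorem~\ref{thm:loose} is also specific to length four, and we do not know a suitable target for longer cycles. For the 3-uniform loose cycle $C_\ell^3$, the general lower bound of~\cite{SV} is $\Del^{-1+1/\ell-o(1)}e(H)$, which Theorem~\ref{thm:loose} shows is not tight for $\ell=4$.

\begin{prob}
Is there an even $\ell\ge6$ for which the bound $\ex(H,C_\ell^3)\ge\Del^{-1+1/\ell-o(1)}e(H)$ is tight?
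\end{prob}

\begin{thebibliography}{99}

\bibitem{FKP} F.~Foucaud, M.~Krivelevich and G.~Perarnau, Large subgraphs without short cycles, \emph{SIAM J. Discrete Math.} 29 (2015), 65--78.

\bibitem{Fur} Z.~F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, \emph{Combinatorica} 4 (1984), 161--168.

\bibitem{FS} Z.~F\"uredi and M.~Simonovits, The history of degenerate (bipartite) extremal graph problems, arXiv:1306.5167.

\bibitem{HKMMS} J.-T.~Hsieh, P.~K.~Kothari, S.~Mohanty, D.~Munh\'a Correia and B.~Sudakov, Small even covers, locally decodable codes and restricted subgraphs of edge-colored Kikuchi graphs, arXiv:2401.11590.

\bibitem{J1} O.~Janzer, Disproof of a conjecture of Erd\H{o}s and Simonovits on the Tur\'an number of graphs with minimum degree 3, arXiv:2109.06110.

\bibitem{J2} O.~Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840.

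\bibitem{Lov} L.~Lov\'asz, Three short proofs in graph theory, \emph{J. Combin. Theory Ser. B} 19 (1975), 269--271.

\bibitem{MY} D.~Mubayi and L.~Yepremyan, Random Tur\'an theorem for hypergraph cycles, arXiv:2007.10320.

\bibitem{NV} A.~Naor and J.~Verstra\"ete, Parity check matrices and product representations of squares, \emph{Combinatorica} 28 (2008), 163--185.

\bibitem{Nie} J.~Nie, Tur\'an theorems for even cycles in random hypergraph, arXiv:2304.14588.

\bibitem{Pav} F.~Pavese, On 4-general sets in finite projective spaces, arXiv:2305.13838.

\bibitem{PR} G.~Perarnau and B.~Reed, Existence of spanning $\mathcal F$-free subgraphs with large minimum degree, arXiv:1404.7764.

\bibitem{SV} S.~Spiro and J.~Verstra\"ete, Relative Tur\'an numbers for hypergraph cycles, arXiv:2012.11061.

\bibitem{SV2} S.~Spiro and J.~Verstra\"ete, Relative Tur\'an problems for uniform hypergraphs, arXiv:2009.02416.

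\end{thebibliography}

\end{document}
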